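\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\wt{{\rm wt}\,}
\def\Hom{{\rm Hom}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf Finiteness of simple currents and of extensions\\ of vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} Let $V$ be a strongly finitely generated vertex operator algebra of CFT type. We prove that ordinary simple currents can form an abelian intertwining algebra over $V$ only if all of them are $C_1$-cofinite. The same conclusion holds for the isotypic components of a simple vertex operator algebra in which $V$ is the fixed point algebra of a reductive group. In particular, a simple vertex operator algebra of CFT type is strongly finitely generated as soon as one of its finite orbifolds is. These results follow from a spanning theorem which needs no finite generation hypothesis. Applications to infinite simple current extensions and to permutation orbifolds are given.

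\section{Introduction}

A basic way to produce vertex operator algebras is to adjoin modules to a known algebra $V$. Dong, Li and Mason [DLM1] constructed simple currents from weight one vectors, assembled them into abelian intertwining algebras in the sense of [DL], and proved that certain extensions obtained in this way are rational. They conjectured that the direct sum of all twisted simple currents of $V$ is always an abelian intertwining algebra. Two general questions underlie their work. Which modules can be adjoined to $V$? Which finiteness properties of $V$ does the extension inherit?

For rational and $C_2$-cofinite algebras there is by now a good theory (cf. [EMS]). Outside this class one usually assumes that the modules are {\em $C_1$-cofinite}. This condition goes back to Nahm [N], and Huang [H1], [H2] has shown that it is sufficient for the differential equations and the tensor category structure from which extensions are built. In this paper we prove that it is also necessary, for extensions governed by a group.

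Let $V$ be of CFT type. Let $W$ be either an abelian intertwining algebra made of simple currents of $V$, or a simple vertex algebra with an action of a reductive group $G$ such that $W^G=V$. Assume that the graded, respectively isotypic, components of $W$ are ordinary $V$-modules. Our main result (Theorem 4.1) says that for every $\eps>0$ each component $M$ is spanned, up to finite codimension, by the vectors
$$a_jw,\qquad a\in V_d,\quad d>0,\quad w\in M,\quad j+1\le\eps d.$$
If $V$ is strongly finitely generated, it follows that {\em every component is $C_1$-cofinite}. The group may be infinite, and neither rationality, unitarity nor self-duality is assumed.

Riesen [R] recently proved that a finite orbifold of a simple strongly finitely generated vertex operator algebra of CFT type is strongly finitely generated. Our theorem gives the converse. The difficulty here is that $W$, although it has finite length over $W^G$, might a priori need infinitely many strong generators, because the nonnegative modes $a_j$ can raise the weight. The same difficulty separates the conjecture that rational vertex operator algebras are regular ([Z], [DLM2]) from the cases now known, namely the strongly finitely generated case [DGRZ] and the unitary case [DRXZ]. We do not settle that conjecture or the conjecture of [DLM1]. We do show that, for holomorphic algebras, the former follows from one instance of the latter.

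The paper is organized as follows. In Section 2 we define the extensions to be studied and recall their correlation functions. Section 3 contains the basic estimate. A vector in a component is paired with a vector from the dual component so that their product lies in $V$. This bounds the degree of a correlation function in terms of its poles. In Section 4 we prove the main theorem by descent. If it failed in weight $n$, the estimate would force a pole of order about $\eps n/k$ at the $k$-th step. Each such pole lowers a weight, and the divergence of the harmonic series gives a contradiction. Section 5 treats finite generation and rationality of extensions. Section 6 contains applications and an example showing that the lower bounds on the weights cannot be dropped.

Counting degrees of correlation functions against a functional which kills a subspace of this kind is an idea used for $V/C_2(V)$ in [DGRZ, Lemma 3.2] and [Liu]. The density argument in Lemma 3.1 is of the kind introduced in [DM].

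\section{Extensions and their correlation functions}

In this section we fix the class of extensions, introduce the subspaces $C_{[\eps]}(M)$, and collect the standard properties of correlation functions. We write $Y(a,z)=\sum_j a_jz^{-j-1}$, so that $a_j$ raises weights by $\wt a-j-1$. Vectors are indexed by superscripts. Throughout, $V$ is a vertex operator algebra over $\C$ of CFT type, that is, $V=\oplus_{d\ge0}V_d$ with $V_0=\C\one$. We set $V_+=\oplus_{d>0}V_d$.

\begin{de}\label{d2.1}{\rm
An {\em extension of group type} of $V$ is one of the following.

(I) A vertex algebra $W$ with a conformal vector, $\Z$-graded by $L(0)$ and irreducible as a module for itself, together with a reductive algebraic group $G$ (possibly finite) which acts rationally on $W$ by automorphisms fixing the conformal vector, such that $W^G=V$. The {\em components} $W^\mu$ are the nonzero isotypic components for $G$.

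(II) An abelian intertwining algebra $W=\oplus_{\mu\in A}W^\mu$ in the sense of [DL], with $W^0=V$, such that for each $\mu\in A$ the vacuum is a linear combination of vectors $b_mc$ with $b\in W^{-\mu}$ and $c\in W^\mu$. The {\em components} are the $W^\mu$.

In both cases each component is required to be an ordinary $V$-module: its weight spaces are finite-dimensional and its weights are bounded below. The bound may depend on the component.}
\end{de}

The vectors $b_mc$ in (II) span an ideal of $V$. So for simple $V$ the condition says only that the product of $W^{-\mu}$ and $W^\mu$ is not zero. We call a vector {\em homogeneous} if it is a weight vector lying in one component. In both cases all weights lie in $\frac1T\Z$ for some positive integer $T$.

For a $V$-module $M$ and $0\le\eps\le1$ set
\begin{equation}\label{2.1}
C_{[\eps]}(M)={\rm span}\{a_jw\mid a\in V_d,\ d>0,\ w\in M,\ j+1\le\eps d\}.
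\end{equation}
Then $C_{[0]}(M)$ is the usual space $C_1(M)={\rm span}\{a_{-1}w\mid a\in V_+,\ w\in M\}$, and $M$ is {\em $C_1$-cofinite} if $M/C_1(M)$ is finite-dimensional.

Recall that a set $S$ of weight vectors {\em strongly generates} a vertex algebra if the algebra is spanned by the vectors
\begin{equation}\label{2.2}
u^1_{-1-i_1}\cdots u^r_{-1-i_r}\one,\qquad u^1,\dots,u^r\in S,\quad i_1,\dots,i_r\ge0.
\end{equation}

\begin{lem}\label{l2.2}
Suppose that $V$ is strongly generated by a set $S\subset V_+$ of vectors of weight at most $D$, and let $0\le\eps<1/D$. Then for any $V$-module $M$,
$$C_{[\eps]}(M)=C_1(M)=\sum_{u\in S,\ m\ge1}u_{-m}M.$$
\end{lem}

\pf Denote the last space by $C$. Clearly $C\subset C_1(M)\subset C_{[\eps]}(M)$. Let $a$ be the vector (\ref{2.2}) and put $\nu=\sum_s(1+i_s)$. We claim that modulo $C$ the series $Y(a,z)w$ involves only powers $z^{-l}$ with $l\ge\nu$. This is clear for $r=0$. In general,
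$$Y(u_{-1-i}a',z)w=u^+(z)Y(a',z)w+Y(a',z)u^-(z)w,$$
where $u^+(z)$ and $u^-(z)$ are the regular and singular parts of $\frac1{i!}\partial_z^iY(u,z)$. The first term has its coefficients in $C$. The series $u^-(z)w$ involves only powers $z^{-l}$ with $l\ge1+i$. The claim follows by induction.

Now $\wt a\le D\nu$. If $r>0$ and $j+1\le\eps\,\wt a$, then $j+1<\nu$, so $a_jw\in C$. \qed

We shall also use two facts from [Li] about $C_2(W)={\rm span}\{u_{-2}w\mid u,w\in W\}$, for a vertex operator algebra $W$. First,
\begin{equation}\label{2.3}
w^1_{m_1}\cdots w^k_{m_k}\one\in C_2(W)\quad\mbox{if the weight of this vector exceeds }\sum_i\wt w^i.
\end{equation}
Second, if $W$ is of CFT type and the algebra $W/C_2(W)$ is finitely generated, then $W$ is strongly finitely generated.

Now let $W$ be an extension of group type. Let $\varphi$ be a linear functional on $W$ which vanishes on all weight spaces other than $W_n$.

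\begin{lem}\label{l2.3}
Let $w^1,\dots,w^k\in W$ be homogeneous.

(1) The series $\varphi(Y(w^1,z_1)\cdots Y(w^k,z_k)\one)$ is the expansion in $|z_1|>\cdots>|z_k|$ of a function
\begin{equation}\label{2.4}
\langle w^1,\dots,w^k\rangle(z_1,\dots,z_k)=\frac{P(z_1,\dots,z_k)}{\prod_{i<j}(z_i-z_j)^{N_{ij}}},
\end{equation}
where $P$ is a polynomial. The function is homogeneous of degree $n-\sum_i\wt w^i$. The $N_{ij}$ are integers in case (I). In case (II) they are rational, and modulo $\Z$ they depend only on the components.

(2) Permuting the pairs $(w^i,z_i)$ multiplies (\ref{2.4}) by a nonzero constant.

(3) The expansion of (\ref{2.4}) in powers of $z_1-z_2$ is a nonzero constant times
$$\sum_m(z_1-z_2)^{-m-1}\langle w^1_mw^2,w^3,\dots,w^k\rangle(z_2,\dots,z_k).$$

The constants equal $1$ in case (I) and depend only on the components in case (II).
\end{lem}

\pf These are the usual rationality, commutativity and associativity properties ([DL], [LL]). For homogeneous $u,v$ and sufficiently large $N$ in the appropriate class modulo $\Z$, the Jacobi identity gives on each component
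\begin{align*}
(z_1-z_2)^NY(u,z_1)Y(v,z_2)&=\kappa\,(z_2-z_1)^NY(v,z_2)Y(u,z_1),\\
\big[(z_1-z_2)^NY(u,z_1)Y(v,z_2)\big]_{z_1=z_2+z_0}&=\kappa'z_0^N\,Y(Y(u,z_0)v,z_2),
\end{align*}
with nonzero constants $\kappa,\kappa'$. Define the series $P$ by (\ref{2.4}) with large $N_{ij}$. By the first identity any one of the fields may be placed next to $\one$. Hence $P$ involves only nonnegative integral powers of each variable. Being homogeneous, it is a polynomial. This gives (1) and (2), and the second identity gives (3). \qed

If $F$ is a nonzero function of the form (\ref{2.4}), we put
$$\deg_{z_i}F=\deg_{z_i}P-\sum_{j\ne i}N_{ij},$$
where $N_{ji}=N_{ij}$. The zero function has degree $-\infty$. The least possible value of $N_{ij}$ is the {\em order of the pole} of $F$ along $z_i=z_j$. If this order is at most $p$, with $p\ge0$, we may choose $N_{ij}$ with $0\le N_{ij}\le p+1$.

\section{Neutral pairs}

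In this section we bound the degree of a correlation function in one variable. The bound will be known at the outset for vectors of $V$. It is transferred to an arbitrary component by writing the vacuum as a sum of products of charged vectors.

In case (I), let $E_\mu$ be the irreducible $G$-module belonging to $W^\mu$, and fix a basis $e^1,\dots,e^{r(\mu)}$ of it. A {\em $\mu$-tuple} $(w^\alpha)$ is the image of this basis under a $G$-homomorphism from $E_\mu$ to a weight space of $W$. In case (II), put $r(\mu)=1$, and let a $\mu$-tuple be a single weight vector of $W^\mu$. Each weight space of $W^\mu$ is spanned by members of $\mu$-tuples.

\begin{lem}\label{l3.1}
For each component $W^\mu$ there are a finite set of indices $s$, numbers $m_s$, and homogeneous vectors $b^{s,\alpha}$, $c^{s,\alpha}$ $(1\le\alpha\le r(\mu))$ whose weights do not depend on $\alpha$, such that
\begin{equation}\label{3.1}
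\sum_s b^{s,\alpha}_{m_s}c^{s,\beta}=\delta_{\alpha,\beta}\one,
\end{equation}
and such that for every $\mu$-tuple $(w^\alpha)$ and all $s$ and $j$,
\begin{equation}\label{3.2}
\sum_\alpha w^\alpha_j\,b^{s,\alpha}\in V.
\end{equation}
\end{lem}

\pf In case (II) this is part of Definition \ref{d2.1}. In case (I), put $r=r(\mu)$ and let $(c^\beta)$ be a nonzero $\mu$-tuple, given by a homomorphism $c:E_\mu\to W$. The $c^\beta$ are linearly independent. The $W$-submodule of $W^{\oplus r}$ generated by $(c^1,\dots,c^r)$ is spanned by the vectors $(b_mc^1,\dots,b_mc^r)$ with $b\in W$ and $m\in\Z$ ([DM], [LL, Section 4.5]).

Since $W$ is irreducible and of countable dimension, its endomorphisms as a $W$-module are scalars. If this submodule were proper, a nonzero homomorphism $W^{\oplus r}\to W$ would vanish on it, and this would be a linear relation among the $c^\beta$. So the submodule is all of $W^{\oplus r}$.

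Consider the $G$-homomorphism
$$\bigoplus_{m\in\Z}\Hom(E_\mu^*,W)\to\Hom(E_\mu^*\otimes E_\mu,W),\qquad
(b^{(m)})\mapsto\Big(f\otimes e\mapsto\sum_m b^{(m)}(f)_m\,c(e)\Big).$$
We have just seen that its image contains the $G$-invariant element $f\otimes e\mapsto f(e)\one$. By complete reducibility this element has a $G$-invariant preimage $(b^{(m)})$. After projecting, we may assume that $b^{(m)}$ takes values of weight $m+1-\wt c^1$.

Let the $m_s$ be the integers $m$ with $b^{(m)}\ne0$. Let $(b^{s,\alpha})$ be the image of the dual basis under $b^{(m_s)}$, and put $c^{s,\beta}=c^\beta$. Then (\ref{3.1}) holds. The tensor $\sum_\alpha w^\alpha\otimes b^{s,\alpha}$ is $G$-invariant, which gives (\ref{3.2}). \qed

We fix such vectors once and for all, and call them the {\em auxiliary vectors} of $W^\mu$. {\em For the rest of this section we assume that $0<\eps\le1$ and that $\varphi$ vanishes on $C_{[\eps]}(W)$.}

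Let $(w^\alpha)$ be a $\mu$-tuple and let $u^1,\dots,u^k$ be homogeneous. Fix $\beta$ and set
\begin{align}
F&=\langle w^\beta,u^1,\dots,u^k\rangle(t,z_1,\dots,z_k),\nonumber\\
H_s&=\sum_\alpha\langle w^\alpha,b^{s,\alpha},c^{s,\beta},u^1,\dots,u^k\rangle(t,y,z_0,z_1,\dots,z_k).\label{3.3}
\end{align}

\begin{lem}\label{l3.2}
Suppose that each $H_s$ can be written with a denominator in which the exponents of the factors $t-z_i$ and $y-z_i$ $(0\le i\le k)$ are nonnegative and have sum at most $\Pi$. Then
$$\deg_tF\le\frac{\Pi}{\eps}-\wt w^\beta-\min_s\wt b^{s,1}.$$
\end{lem}

No assumption is made on the pole along $t=y$.

\medskip
\pf Fix $s$, and put $e=\wt w^\beta+\wt b^{s,1}$ and $x=t-y$. By Lemma \ref{l2.3}(3) and (\ref{3.2}), there are vectors $a^d\in V_d$ such that
\begin{equation}\label{3.4}
x^eH_s=\sum_{d\ge0}x^d\,\langle a^d,c^{s,\beta},u^1,\dots,u^k\rangle(y,z_0,\dots,z_k).
\end{equation}
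Expand the coefficient of $x^d$ in descending powers of $y$. Its terms have the form $y^{-j-1}\varphi(a^d_j\cdots)$. For $d>0$ they vanish unless $j+1>\eps d$. For $d=0$ the coefficient is independent of $y$, since $V_0=\C\one$. Thus every monomial $x^dy^l$ in the expansion of $x^eH_s$ satisfies
\begin{equation}\label{3.5}
l+\eps d\le0.
\end{equation}

Let $Q$ be the given denominator of $H_s$ with the power of $t-y$ omitted. By (\ref{3.4}), $P=x^eQH_s$ is a polynomial. Since $\eps\le1$, the monomials $x^dy^l$ in the expansion of $(y-z_i)^N$, or of $(t-z_i)^N=(y+x-z_i)^N$, satisfy $l+\eps d\le N$. Together with (\ref{3.5}), this shows that every monomial $x^dy^l$ of $P$ satisfies $l+\eps d\le\Pi$.

As $P$ is a polynomial we have $l\ge0$, and so $d\le\Pi/\eps$. The degree of $P$ in $t$ for fixed $y$ is its degree in $x$. Therefore
\begin{equation}\label{3.6}
\deg_tH_s\le\Pi/\eps-e.
\end{equation}

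Finally, expand $H_s$ in powers of $y-z_0$. By Lemma \ref{l2.3}, the coefficient of $(y-z_0)^{-m_s-1}$ is a nonzero constant times
$$\sum_\alpha\langle w^\alpha,b^{s,\alpha}_{m_s}c^{s,\beta},u^1,\dots,u^k\rangle(t,z_0,\dots,z_k).$$
By (\ref{3.1}), the sum of these functions over $s$ is $F$. Such a coefficient is obtained by multiplying by a power of $y-z_0$, differentiating in $y$, and setting $y=z_0$. None of these operations increases the degree in $t$. So the lemma follows from (\ref{3.6}). \qed

\section{Cofiniteness of the components}

In this section we prove the main theorem. We apply Lemma \ref{l3.2} to correlation functions with one vector of unrestricted weight, all the others being taken from a fixed finite-dimensional space.

\begin{thm}\label{t4.1}
Let $V$ be a vertex operator algebra of CFT type and $W$ an extension of group type. Then $M/C_{[\eps]}(M)$ is finite-dimensional for every component $M$ and every $\eps$ with $0<\eps\le1$.
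\end{thm}

\pf Call a subspace of $W$ {\em stable} if it is graded by weight and is $G$-stable in case (I), or $A$-graded in case (II). We first define finite-dimensional stable subspaces $X_k$ and finite sums of components $M^{(k)}$ for $k\ge0$. Put $X_0=0$ and $M^{(0)}=M$. Let $X_{k+1}$ be a finite-dimensional stable subspace which contains $X_k$ and the auxiliary vectors of all components meeting $M^{(k)}$ or $X_k$ nontrivially. Let $M^{(k+1)}$ be a finite sum of components which contains $M^{(k)}$ and all $u_jw$ with $u\in X_{k+1}$ and $w\in M^{(k)}$. Such a sum exists, in case (I) because $X_{k+1}\otimes E_\mu$ has only finitely many irreducible constituents.

Below, $C_k$ denotes a nonnegative constant which depends only on these spaces, on $k$ and on $\eps$. Its value may increase from line to line.

Suppose that $n\ge0$ and $M_n\not\subset C_{[\eps]}(M)$. We have to bound $n$. Choose a nonzero functional $\varphi$ on $M_n$ which vanishes on $M_n\cap C_{[\eps]}(M)$, and extend it by zero to the other weight spaces and components. Then $\varphi$ vanishes on $C_{[\eps]}(W)$.

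Let $\lambda_k$ be the least weight of a homogeneous vector $w\in M^{(k)}$ such that
\begin{equation}\label{4.1}
F=\langle w,u^1,\dots,u^r\rangle(t,z_1,\dots,z_r)\ne0
\end{equation}
for some $r\le k$ and some homogeneous $u^1,\dots,u^r\in X_k$. This is well defined, and
$$n\ge\lambda_0\ge\lambda_1\ge\cdots,\qquad\lambda_k\ge-C_k.$$
Put $\delta_k=\lambda_k-\lambda_{k+1}$. We shall prove that
\begin{equation}\label{4.2}
n\le\frac{4k+1}{\eps}\,\delta_k+C_k.
\end{equation}

Consider any correlation function of one homogeneous vector $w'\in M^{(k)}$ of weight $\lambda_k$ and at most $k+2$ homogeneous vectors of $X_{k+1}$. The pole between two vectors of $X_{k+1}$ has order at most $C_k$, because $X_{k+1}$ is finite-dimensional. Suppose that the pole between $w'$ and $u\in X_{k+1}$ has order $p$. By Lemma \ref{l2.3}, the vector $u_{p-1}w'\in M^{(k+1)}$ has a nonzero correlation function with the remaining vectors, of which there are at most $k+1$. Its weight $\lambda_k+\wt u-p$ is therefore at least $\lambda_{k+1}$. Hence
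\begin{equation}\label{4.3}
p\le\delta_k+C_k.
\end{equation}

Now choose $F$ as in (\ref{4.1}) with $\wt w=\lambda_k$. By multilinearity we may assume that $w$ is a member of a tuple in $M^{(k)}$, and that each $u^i$ is a member of a tuple in $X_k$. We apply Lemma \ref{l3.2} to each of these vectors in turn. All the correlation functions occurring in (\ref{3.3}) are then of the kind just considered.

When the lemma is applied to $w$, the poles to be counted which are not bounded by $C_k$ are those between $w^\alpha$ and the $r+1$ vectors $c^{s,\beta},u^1,\dots,u^r$. By (\ref{4.3}) we may take $\Pi=(k+1)\delta_k+C_k$. Thus
\begin{equation}\label{4.4}
\deg_tF\le\frac{k+1}{\eps}\,\delta_k-\lambda_k+C_k.
\end{equation}
When it is applied to $u^i$, there are only two such poles, namely those between $w$ and the two vectors of the neutral pair. Thus
\begin{equation}\label{4.5}
\deg_{z_i}F\le\frac2\eps\,\delta_k+C_k\qquad(1\le i\le r).
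\end{equation}

Write $F=P/Q$ as in (\ref{2.4}). By (\ref{4.3}) we may assume that $\deg Q\le k\delta_k+C_k$. The total degree of $P$ is at most the sum of its degrees in the separate variables. The corresponding sum for $Q$ is $2\deg Q$. Hence, by (\ref{4.4}) and (\ref{4.5}),
$$\deg F\le\deg_tF+\sum_{i=1}^r\deg_{z_i}F+\deg Q
\le\Big(\frac{3k+1}{\eps}+k\Big)\delta_k-\lambda_k+C_k.$$
On the other hand, $\deg F\ge n-\lambda_k-C_k$ by Lemma \ref{l2.3}(1). The terms $\lambda_k$ cancel, and (\ref{4.2}) follows since $\eps\le1$.

Choose $K$, depending only on $\eps$, such that $\eps\sum_{k<K}(4k+1)^{-1}\ge2$. Solving (\ref{4.2}) for $\delta_k$ and summing over $k<K$, we obtain
$$n+C_K\ge\lambda_0-\lambda_K=\sum_{k<K}\delta_k\ge2n-\sum_{k<K}C_k.$$
None of the constants depends on $n$ or $\varphi$. So $n$ is bounded. Since the weight spaces of $M$ are finite-dimensional, the theorem is proved. \qed

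Lemma \ref{l2.2} now gives:

\begin{thm}\label{t4.2}
Let $V$ be a strongly finitely generated vertex operator algebra of CFT type. Then every component of an extension of group type of $V$ is $C_1$-cofinite. \qed
\end{thm}

\begin{rem}{\rm
By [H2], the $C_1$-cofinite grading-restricted generalized $V$-modules form a vertex tensor category. Theorem \ref{t4.2} says that for strongly finitely generated $V$ this category contains the components of every extension of group type. In particular, the conjecture of [DLM1] can hold for a group of ordinary untwisted simple currents only if they all belong to it. Also, McRae [Mc] compares the representations of a compact automorphism group with modules for the orbifold, under the assumption that these modules lie in a vertex tensor category. Theorem \ref{t4.2} supplies such a category whenever the orbifold is strongly finitely generated and of CFT type.}
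\end{rem}

\section{Finite generation and rationality of extensions}

In this section we pass from the individual components to the whole extension. We treat finite groups first, and then infinite groups of simple currents.

\begin{thm}\label{t5.1}
Let $W$ be a simple vertex operator algebra of CFT type and $G$ a finite group of automorphisms of $W$. Then $W$ is strongly finitely generated if and only if $W^G$ is. In this case $W$ is a $C_1$-cofinite $W^G$-module.
\end{thm}

\pf That $W^G$ is strongly finitely generated when $W$ is, is Riesen's theorem [R, Theorem 1.2]. Conversely, suppose that $V=W^G$ is strongly generated by a finite set $S\subset V_+$. There are only finitely many components, so $W$ is $C_1$-cofinite over $V$ by Theorem \ref{t4.2}. By Lemma \ref{l2.2} there is a finite set $B$ of weight vectors such that
$$W={\rm span}\,B+\sum_{u\in S,\ m\ge1}u_{-m}W.$$
Induction on the weight shows that $S\cup B$ strongly generates $W$. \qed

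Next let $W=\oplus_{g\in A}W^g$ be a simple vertex operator algebra of CFT type graded by a finitely generated abelian group $A$. We assume that all $W^g$ are nonzero and that the conformal vector lies in $W^0$. This is an extension of type (I) of $V=W^0$, with $G=\Hom(A,\C^*)$. Let $h(g)$ be the lowest weight of $W^g$. Let $|g|$ be the word length of $g$ with respect to a finite symmetric generating set $\Sigma$ of $A$.

\begin{thm}\label{t5.2}
Suppose that $W^0$ is strongly finitely generated and that $h(g)/|g|\to\infty$ as $|g|\to\infty$. Then $W$ is strongly finitely generated.
\end{thm}

\pf Put $J=C_2(W)+{\rm span}\{u_{-1}w\mid u,w\in W_+\}$. If $W/J$ is finite-dimensional, then the graded algebra $W/C_2(W)$ is finitely generated, and we are done. The image of $V=W^0$ in $W/J$ is finite-dimensional by hypothesis. For $g\ne0$ the space $J$ contains the subspace $C_1(W^g)$ of the $V$-module $W^g$. So the image of $W^g$ is finite-dimensional by Theorem \ref{t4.2}. It remains to show that $W^g\subset J$ for all but finitely many $g$.

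By Theorem \ref{t4.2} there is an $N$ such that, for each $f\in\Sigma$, all vectors of $W^f$ of weight greater than $N$ lie in $C_1(W^f)$. Let $g=f_1+\cdots+f_k\ne0$ with $f_i\in\Sigma$ and $k=|g|$. Suppose that $\varphi$ is a nonzero functional on $W^g_n$ which vanishes on $J\cap W^g_n$, and extend it by zero.

Since $W$ is simple, it is spanned by the vectors $u_mw$ $(u\in W)$ for any fixed $w\ne0$. Hence $W^g$ is spanned by the vectors $w^1_{m_1}\cdots w^k_{m_k}\one$ with $w^i\in W^{f_i}$. Choose homogeneous $w^i\in W^{f_i}$ such that $\langle w^1,\dots,w^k\rangle\ne0$ and $\sum_i\wt w^i$ is as small as possible.

We claim that $\wt w^i\le N$ for all $i$. Otherwise, by linearity and symmetry, we may assume that $w^1=a_{-1}w$, with $a\in V_+$ and $w$ homogeneous. Then $\langle w^1,\dots,w^k\rangle$ is the residue at $x=z_1$ of
$$(x-z_1)^{-1}\langle a,w,w^2,\dots,w^k\rangle(x,z_1,\dots,z_k).$$
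This rational function of $x$ is $O(x^{-2})$ at infinity, since $\varphi$ kills $C_1(W^g)$. Its residue at $z_i$, for $i>1$, is a combination of the functions $\langle w,w^2,\dots,a_jw^i,\dots,w^k\rangle$ with $j\ge0$. These have smaller total weight, so they vanish. The residue theorem gives a contradiction, and the claim follows.

By (\ref{2.3}) we now have $h(g)\le n\le\sum_i\wt w^i\le N|g|$. This is possible for only finitely many $g$. \qed

The growth condition holds, for example, when $h(g)$ is bounded below by a positive definite quadratic form, up to a constant. We do not know whether it can be omitted.

A simple strongly finitely generated vertex operator algebra of CFT type is rational if and only if it is regular [DGRZ, Corollary 2]. Hence we have:

\begin{coro}
Let $W$ be as in Theorem \ref{t5.2}, or a simple vertex operator algebra of CFT type with a strongly finitely generated finite orbifold. Then $W$ is rational if and only if it is regular. \qed
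\end{coro}

\section{Applications and examples}

We first use Theorem \ref{t4.1} in a situation where strong finite generation is not known in advance. We then consider the Virasoro algebra and an affine Lie algebra.

Let $U$ be a simple vertex operator algebra of CFT type and central charge $c$. Let $\sigma$ be the transposition of $U\otimes U$, and let $U_\sigma$ be the $\sigma$-twisted module attached to the adjoint module in [BDM]. We recall its structure. Its underlying space is $U$, and $U_N$ is its subspace of weight $N/2+c/16$. For a weight vector $v$, each twisted mode of $v\otimes\one$ or $\one\otimes v$ is a linear combination of ordinary modes of vectors of $U$ of weight at most $\wt v$.

\begin{coro}\label{c6.1}
Suppose that $V=(U\otimes U)^\sigma$ has an extension of group type in which $U_\sigma$ is, as a $V$-module, a finite direct sum of components. Then $U$ is $C_2$-cofinite.
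\end{coro}

\pf Apply Theorem \ref{t4.1} with $\eps=1/3$. By induction on the weight, $U_\sigma$ is spanned by vectors $a^1_{j_1}\cdots a^r_{j_r}u$, where $u$ lies in a fixed finite set of weight vectors, $a^i\in V$, and $a^i_{j_i}$ raises the weight by at least $\frac23\wt a^i$. If such a vector is a nonzero element of $U_N$, then $\sum_i\wt a^i\le\frac34N$.

By twisted associativity, a mode of $v\otimes v'=(v\otimes\one)_{-1}(\one\otimes v')$ acts on any given vector as a combination of products of a twisted mode of $v\otimes\one\pm\one\otimes v$ and a twisted mode of $\one\otimes v'$. Hence $U_N$ is spanned by vectors $v^1_{m_1}\cdots v^k_{m_k}\one$, formed with the ordinary modes of $U$, such that $\sum_i\wt v^i\le\frac34N+C$. Here $C$ does not depend on $N$. By (\ref{2.3}), $U_N\subset C_2(U)$ for $N>4C$. \qed

\begin{rem}{\rm
Suppose that $U$ is holomorphic, that is, rational with $U$ as its only irreducible module. The conjecture of [DLM1], applied to $U\otimes U$ and $\langle\sigma\rangle$, predicts that $(U\otimes U)\oplus U_\sigma$ is an extension of type (II) of $(U\otimes U)^\sigma$. By Corollary \ref{c6.1} this prediction forces $U$ to be $C_2$-cofinite. A rational and $C_2$-cofinite algebra of CFT type is regular [ABD]. So this single case of the conjecture implies the regularity conjecture for all holomorphic algebras of CFT type.}
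\end{rem}

\begin{exa}{\rm
Let $V=L(c,0)$ be the simple Virasoro vertex operator algebra of any central charge. A Verma module is not $C_1$-cofinite, since the vectors $L(-1)^nv$ are independent modulo $C_1$. By Theorem \ref{t4.2}, an irreducible module $L(c,h)$ can therefore be a direct summand of a component of an extension of group type only if the Verma module of lowest weight $h$ is reducible. In other words, $h$ must be a zero of a Kac determinant. The existence of the extension by itself forces a null vector.}
\end{exa}

\begin{exa}{\rm
In Theorem \ref{t4.2} it is not enough that the one component under consideration be ordinary. Let $L=L(\ell,0)$ be the simple affine vertex operator algebra of $sl_2$ at a rational nonintegral level $\ell$. Let $e,h,f$ be the standard basis of $sl_2$, and put $\alpha=h/4$. By [DLM1, Theorem 3.5], the deformations
$$L^{(m\alpha)}=(L,Y(\Delta(m\alpha,z)\cdot,z)),\qquad m\in\Z,$$
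form a generalized vertex algebra. We grade it by $m$ and by the class modulo $8$ of the $h(0)$-eigenvalue in $L$. Its part $V$ of degree zero is the fixed point algebra of an automorphism of $L$ of order four. So $V$ is strongly finitely generated by [R].

Let $M\subset L^{(\alpha)}$ be the component whose underlying space is $V$. Up to a constant, its weights are the eigenvalues of $L(0)+h(0)/4$ on $V$. On $L_d$ the eigenvalues of $h(0)$ have absolute value at most $2d$. Hence $M$ is an ordinary $V$-module, and $E=L(0)+h(0)/2$ has nonnegative eigenvalues on $V$.

Let $a\in V_d$, with $d>0$, have $h(0)$-eigenvalue $q$. The mode $a_{-1}$ on $M$ raises the eigenvalue of $E$ by $d+q/4>0$. The vectors $f(-1)^{4j}\one$ are nonzero for all $j\ge0$ and are killed by $E$. They are therefore independent modulo $C_1(M)$, and $M$ is not $C_1$-cofinite. What fails in the proof of Theorem \ref{t4.1} is the lower bound on $\lambda_k$: the weights of $L^{(m\alpha)}$ are unbounded below for $|m|>2$.}
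\end{exa}

\begin{thebibliography}{DGRZ}

\bibitem[ABD]{ABD} T. Abe, G. Buhl and C. Dong, Rationality, regularity, and $C_2$-cofiniteness, {\em Trans. Amer. Math. Soc.} {\bf 356} (2004).

\bibitem[BDM]{BDM} K. Barron, C. Dong and G. Mason, Twisted sectors for tensor product vertex operator algebras associated to permutation groups, {\em Comm. Math. Phys.} {\bf 227} (2002).

\bibitem[DGRZ]{DGRZ} C. Dong, X. Gao, L. Ren and Y. Zhu, Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras, arXiv:2612.50767.

\bibitem[DL]{DL} C. Dong and J. Lepowsky, {\em Generalized Vertex Algebras and Relative Vertex Operators}, Progress in Math. 112, Birkh\"auser, 1993.

\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Simple currents and extensions of vertex operator algebras, {\em Comm. Math. Phys.} {\bf 180} (1996).

\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, {\em Adv. Math.} {\bf 132} (1997).

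\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, {\em Duke Math. J.} {\bf 86} (1997).

\bibitem[DRXZ]{DRXZ} C. Dong, L. Ren, F. Xu and Y. Zhu, The equivalence of rationality and $C_2$-cofiniteness for unitary vertex operator algebras, arXiv:2612.44915.

\bibitem[EMS]{EMS} J. van Ekeren, S. M\"oller and N. Scheithauer, Construction and classification of holomorphic vertex operator algebras, {\em J. Reine Angew. Math.} {\bf 759} (2020).

\bibitem[H1]{H1} Y.-Z. Huang, Differential equations and intertwining operators, {\em Commun. Contemp. Math.} {\bf 7} (2005).

\bibitem[H2]{H2} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories, arXiv:2509.10737.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras and Their Representations}, Progress in Math. 227, Birkh\"auser, 2004.

\bibitem[Li]{Li} H. Li, Abelianizing vertex algebras, {\em Comm. Math. Phys.} {\bf 259} (2005).

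\bibitem[Liu]{Liu} J. Liu, Rational vertex operator algebras with $C_1$-cofinite modules, arXiv:2612.33254.

\bibitem[Mc]{Mc} R. McRae, On the tensor structure of modules for compact orbifold vertex operator algebras, {\em Math. Z.} {\bf 296} (2020).

\bibitem[N]{N} W. Nahm, Quasi-rational fusion products, {\em Internat. J. Modern Phys. B} {\bf 8} (1994).

\bibitem[R]{R} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, {\em J. Amer. Math. Soc.} {\bf 9} (1996).

\end{thebibliography}
\end{document}
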